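\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Gen}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\imag}{\mathrm{i}}

\title{Complex martingales in the branching random walk:\\
an elementary proof of convergence on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolesko and Meiners [\emph{Electron.\ Commun.\ Probab.}, 22, no.~18, 2017]
showed that the complex additive martingale of a supercritical branching random
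walk has a non-degenerate limit at boundary parameters of characteristic index
$\alpha\in(1,2)$. We give a short proof of their theorem. It rests on a bound for
an expected number of particles, obtained by induction on the generation, and
uses no change of measure, fluctuation theory or renewal theory. The proof also
removes two hypotheses: the logarithmic factor in the moment condition and the
sign condition on the derivative at $\alpha$.
\end{abstract}

\section{Introduction}

Biggins \cite{Biggins} showed that the additive martingales of a supercritical
branching random walk on $\R^d$ converge for all parameters in a certain open set
$\Lambda\subseteq\C^d$. Kolesko and Meiners \cite{KM} studied the boundary of
this set. Their main theorem gives convergence, almost surely and in $L^p$ for
$p<\alpha$, on the part of $\partial\Lambda$ where a characteristic index
$\alpha$ lies in $(1,2)$. The limits are of interest as solutions of complex
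smoothing equations \cite{MM}. The corresponding phase boundary for Gaussian
cascades and Gaussian multiplicative chaos is treated in \cite{Lacoin,LRV,MRV}.

The proof in \cite{KM} is the only one we know in this generality. It constructs a
convex function with a slowly varying factor and applies the Topchi\u{\i}--Vatutin
inequality twice. It then passes to an associated random walk, which is handled
by ladder epochs, the duality lemma and renewal estimates.

In this note we show that these steps can all be omitted. As in \cite{BK,KM}, we
discard an individual and its descendants once its weight exceeds a threshold.
We then count the remaining individuals whose weight is above a given level. The
expected count satisfies a one-step inequality, and a difference of two powers is
a supersolution of that inequality. The theorem follows from the resulting bound
by the inequalities of Chebyshev and Markov. The only other tools are the maximal
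inequality for nonnegative supermartingales and the convergence theorem for
$L^p$-bounded martingales.

\section{Main results}\label{sec:main}

\paragraph{Model description.}
Let $\N=\{1,2,\ldots\}$ and let $\I=\bigcup_{n\ge0}\N^n$ be the set of finite
words. We write $\varnothing$ for the empty word, $|u|$ for the length of $u$, and
$u|_k$ for its prefix of length $k$. Reproduction is described by a random element
$(N,X_1,X_2,\ldots)$, where $N\in\{0,1,\ldots,\infty\}$ is the number of children
and $X_j\in\R^d$ is the displacement of the $j$th child. The components may be
arbitrarily dependent, and $\E[N]\in(1,\infty]$. Every $u\in\I$ carries an
independent copy $(N(u),X_1(u),X_2(u),\ldots)$, and $\F_n$ denotes the
$\sigma$-field generated by the copies with $|u|<n$.

Put $m(\lambda)=\E[\sum_{j=1}^N e^{-\lambda X_j}]$, and fix
$\lambda=\theta+\imag\eta\in\C^d$ with $m(\theta)<\infty$ and $m(\lambda)\neq0$.
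Define weights by
\[
T_j(u)=\frac{e^{-\lambda X_j(u)}}{m(\lambda)}\ind_{\{j\le N(u)\}},
\qquad L(\varnothing)=1,\qquad L(uj)=L(u)T_j(u),
\]
and write $T_j=T_j(\varnothing)$. The population is $\Gen=\{u\in\I:L(u)\ne0\}$,
and an individual $u\in\Gen$ at position $S(u)$ has weight
$L(u)=m(\lambda)^{-|u|}e^{-\lambda S(u)}$. The additive martingale is
\[
Z_n=\sum_{|u|=n}L(u),\qquad n\ge0.
\]
It has mean one. As in \cite{KM}, we exclude the case where $Z_1=1$ almost
surely. Finally, let
\[
\rho(s)=\E\Big[\sum_{j}|T_j|^s\Big]=\frac{m(s\theta)}{|m(\lambda)|^s},\qquad s>0.
\]
Then $\rho(1)<\infty$ and $\E[\sum_{|u|=n}|L(u)|^s]=\rho(s)^n$.

\paragraph{Point of departure.}
Biggins' criterion \cite[Theorem 1]{Biggins} combines a moment assumption with
the strict inequality $\rho(s)<1$ for some $s\in(1,2]$. Iksanov, Liang and Liu
\cite[Section 3]{ILL}, working on the real line, showed that the moment assumption
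can be taken to be $\E[|Z_1|^s]<\infty$. On $\partial\Lambda$, the graph of $\rho$
may touch the level $1$ without going below it, and these criteria then do not
apply. The hypotheses of \cite[Theorem 2.1]{KM} cover this case. They require, for
some $\alpha\in(1,2)$ and $\epsilon>0$,
\begin{gather}
\rho(\alpha)=1\quad\text{and}\quad
\E\Big[\sum_j|T_j|^\alpha\log|T_j|\Big]\le0, \tag{C1}\label{C1}\\
\E\big[|Z_1|^\alpha\log_+^{2+\epsilon}|Z_1|\big]<\infty. \tag{C2}\label{C2}
\end{gather}

\paragraph{Main theorem.}
We obtain the conclusion of that theorem from weaker hypotheses.

\begin{theorem}\label{thm:main}
Let $\alpha\in(1,2)$ and suppose that
\begin{equation}\label{eq:hyp}
\rho(\alpha)\le1\qquad\text{and}\qquad\E[|Z_1|^\alpha]<\infty.
\end{equation}
Then there is a random variable $Z$ such that $Z_n\to Z$ almost surely and in
$L^p$ for all $p\in(0,\alpha)$. It has mean one and is not almost surely constant.
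In particular, this holds under \eqref{C1} and \eqref{C2}.
\end{theorem}

Section~\ref{sec:discussion} discusses the moment condition and the origin of the
ideas used. The proof is in Section~\ref{sec:proofs} and does not depend on that
discussion. Section~\ref{sec:higher} treats matrix weights.

\section{Discussion and examples}\label{sec:discussion}

\paragraph{An example.}
For the following family, the moment condition in \eqref{eq:hyp} is necessary as
well as sufficient. A related result on $L^p$-convergence, for tails of exact
order $x^{-\alpha}$, is \cite[Theorem 3.1]{ILL}.

\begin{example}[Random signs]
Let $d=1$, $\lambda=\imag\pi$ and $\alpha\in(1,2)$. Take $N\ge1$ with
$\kappa=\E[N]>1$ and $\E[N\log N]<\infty$. Give all children the same displacement
$X\in\{0,1\}$, independent of $N$, with $\E[(-1)^X]=\kappa^{1/\alpha-1}$. Then
$m(\lambda)=\kappa^{1/\alpha}$ and $L(u)=\pm\kappa^{-|u|/\alpha}$ on $\Gen$, so
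\eqref{C1} holds. Since $|Z_1|=\kappa^{-1/\alpha}N$, Theorem~\ref{thm:main} gives
convergence whenever $\E[N^\alpha]<\infty$, even if \eqref{C2} fails.

Suppose instead that $\E[N^\alpha]=\infty$. Let $Z_1'$ be an independent copy of
$Z_1$ and put $q_n=\Prob(|Z_1-Z_1'|>2\kappa^{n/\alpha})$. Then
$\E[|Z_1-Z_1'|^\alpha]=\infty$, and therefore $\sum_n\kappa^nq_n=\infty$. Let $N_n$
be the size of generation $n$. Given $\F_n$, the increment $Z_{n+1}-Z_n$ is a sum of
$N_n$ independent copies of $Z_1-1$ with coefficients $\pm\kappa^{-n/\alpha}$.
We use the symmetrization inequalities \cite[Section V.5]{Feller}:
$\Prob(|U|>1)\ge\frac12\Prob(|U-U'|>2)$ for i.i.d.\ $U,U'$, and
$\Prob(|\sum_iU_i|>2)\ge\frac12\Prob(\max_i|U_i|>2)$ for finitely many independent
symmetric real $U_i$. They give
\[
\Prob(|Z_{n+1}-Z_n|>1\mid\F_n)\ge\tfrac14\big(1-e^{-N_nq_n}\big).
\]
Since $N\ge1$ and $\E[N\log N]<\infty$, the Kesten--Stigum theorem (see \cite{LPP})
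shows that $\kappa^{-n}N_n$ has an almost surely positive limit. The conditional
probabilities above thus have an infinite sum. By the conditional Borel--Cantelli
lemma, $(Z_n)_{n\ge0}$ diverges almost surely.
\end{example}

\paragraph{Discussion of the method.}
The truncation of the tree and the estimate \eqref{eq:barrier} come from
Buraczewski and Kolesko \cite[Proposition 2.1]{BK} and from \cite{KM}. The
splitting of summands into small and large parts is the classical device behind
the three-series theorem and the Marcinkiewicz--Zygmund strong law.

When $\rho(\alpha)=1$, the many-to-one formula turns Lemma~\ref{lem:count} below
into an estimate for the Green function of a random walk killed on a half-line.
Estimates of this kind are well known and are usually derived from ladder heights,
see \cite[Section 2]{BK} and \cite[Appendix A]{BM}. Skiredj and Berrada \cite{SB}
recently combined such particle counts with a critical moment, without a drift
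assumption, to bound discounted sums along the rays of the tree. Comparison with a
supersolution is a standard method of potential theory.

The simplification lies in how this method is set up. We remove the last step of
an ancestral line, rather than the first. The truncation then enters only through
the fact that the count vanishes above the threshold, and an explicit
supersolution is available. We obtain tails of order $t^{-\beta}$ for every
$\beta<\alpha$, which is all that the theorem needs. Under \eqref{C1} and
\eqref{C2}, the proof in \cite{KM} yields in passing the finer bound $t^{-\alpha}$
times a power of $\log t$.

\section{Proofs of the main results}\label{sec:proofs}

\paragraph{A counting lemma.}
For $t\ge1$, define the truncated population
\[
\Gen^t=\{u\in\Gen:\ |L(u|_k)|\le t\text{ for }k=0,\ldots,|u|\}.
\]
Both $L(u)$ and the event $\{u\in\Gen^t\}$ are $\F_{|u|}$-measurable, whereas
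$(T_j(u))_{j\in\N}$ is independent of $\F_{|u|}$ and distributed as $(T_j)_{j\in\N}$.

\begin{lemma}\label{lem:count}
Let $0<\beta<\alpha$ satisfy $\rho(\alpha)\le1$ and $\rho(\beta)\ne1$. There is a
constant $C<\infty$ such that, for all $t\ge1$ and $x\ge0$,
\[
\sum_{u\in\I}\Prob\big(u\in\Gen^t,\ x|L(u)|>t\big)\le C\,t^{-\beta}x^\alpha.
\]
\end{lemma}

\begin{proof}
We first find a continuous function $h:[0,\infty)\to[0,\infty)$ and a constant $C$
with
\begin{equation}\label{eq:super}
x^\beta+\E\Big[\sum_jh(x|T_j|)\Big]\le h(x)\le Cx^\alpha\qquad\text{for all }x\ge1.
\end{equation}
If $\rho(\beta)<1$, take $h(x)=x^\beta/(1-\rho(\beta))$. If
$\rho(\beta)\in(1,\infty]$, monotone convergence provides $K\ge1$ such that
\[
c:=\E\Big[\sum_j\min\{K|T_j|^\alpha,|T_j|^\beta\}\Big]-1\in(0,\infty),
\]
and we take $h(x)=c^{-1}(Kx^\alpha-x^\beta)^+$. For $x\ge1$ and $a\ge0$, the
inequality $x^\alpha\ge x^\beta$ gives
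\[
c\,h(xa)=Kx^\alpha a^\alpha-\min\{Kx^\alpha a^\alpha,x^\beta a^\beta\}
\le Kx^\alpha a^\alpha-x^\beta\min\{Ka^\alpha,a^\beta\}.
\]
Put $a=|T_j|$, sum over $j$ and take expectations. As $\rho(\alpha)\le1$, we get
\[
c\,\E\Big[\sum_jh(x|T_j|)\Big]\le Kx^\alpha-(1+c)x^\beta=c\,h(x)-c\,x^\beta .
\]
Hence \eqref{eq:super} holds with $C=K/c$.

Now fix $t\ge1$ and let $V_n(x)=\sum_{|u|<n}\Prob(u\in\Gen^t,\ x|L(u)|>t)$.
Since $|L(u)|\le t$ on $\Gen^t$,
\begin{equation}\label{eq:zero}
V_n(x)=0\qquad\text{for }0\le x\le1.
\end{equation}
The root contributes $\ind_{\{x>t\}}\le t^{-\beta}x^\beta$ to $V_{n+1}(x)$. Every
other word in that sum has the form $vj$ with $|v|<n$, and $vj\in\Gen^t$ implies
$v\in\Gen^t$. Using the independence of $T_j(v)$ and $\F_{|v|}$, we obtain
\begin{align}
V_{n+1}(x)
&\le t^{-\beta}x^\beta+\sum_j\sum_{|v|<n}
   \Prob\big(v\in\Gen^t,\ x|T_j(v)||L(v)|>t\big)\notag\\
&=t^{-\beta}x^\beta+\E\Big[\sum_jV_n(x|T_j|)\Big].\label{eq:step}
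\end{align}
It follows by induction that $V_n\le t^{-\beta}h$ on $[0,\infty)$ for all $n$.
Indeed, $V_0=0$. The induction step follows from \eqref{eq:zero} and $h\ge0$ when
$x\le1$, and from \eqref{eq:step} and \eqref{eq:super} when $x>1$. By
\eqref{eq:super} and \eqref{eq:zero}, we therefore have
$V_n(x)\le Ct^{-\beta}x^\alpha$ for all $x\ge0$. Let $n\to\infty$.
\end{proof}

\paragraph{Convergence of the martingale.}
Let $\xi_u=\sum_jT_j(u)-1$ for $u\in\I$. These variables are independent copies of
the centered variable $Z_1-1$, and
\begin{equation}\label{eq:sum}
Z_n-1=\sum_{|u|<n}L(u)\xi_u.
\end{equation}
Since $\rho(1)<\infty$, this sum and the sums over $|u|<n$ below converge
absolutely, almost surely and in $L^1$, even if $N$ may be infinite.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to consider $p\in(1,\alpha)$. As $\rho(\alpha)\le1<\E[N]$, with
positive probability some $|T_j|$ differs from both $0$ and $1$. So $\rho$ is finite
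and strictly convex on $[1,\alpha]$, and we can fix $\beta\in(p,\alpha)$ with
$\rho(\beta)\ne1$.

Let $t\ge1$. The sums $\sum_{|u|=n}|L(u)|^\alpha$, $n\ge0$, form a nonnegative
supermartingale starting at $1$, which exceeds $t^\alpha$ at some time if
$\Gen^t\ne\Gen$. By the maximal inequality,
\begin{equation}\label{eq:barrier}
\Prob(\Gen^t\ne\Gen)\le t^{-\alpha}.
\end{equation}
Set $Y_u=t^{-1}\ind_{\{u\in\Gen^t\}}L(u)\xi_u$. As $\xi_u$ is independent of
$\F_{|u|}$, we may integrate the bound of Lemma~\ref{lem:count} in $x$ against the
law of $|Z_1-1|/s$. This gives
\[
\sum_{u\in\I}\Prob(|Y_u|>s)\le Bs^{-\alpha}\quad\text{for all }s>0,
\qquad\text{where }B=C\,\E[|Z_1-1|^\alpha]\,t^{-\beta}.
\]
Because $1<\alpha<2$, it follows that
\begin{align}
\sum_{u\in\I}\E\big[|Y_u|^2\ind_{\{|Y_u|\le1\}}\big]
&\le\int_0^1 2s\,Bs^{-\alpha}\,\mathrm{d}s=\frac{2B}{2-\alpha},\label{eq:small}\\
\sum_{u\in\I}\E\big[|Y_u|\ind_{\{|Y_u|>1\}}\big]
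&\le B+\int_1^\infty Bs^{-\alpha}\,\mathrm{d}s=\frac{\alpha B}{\alpha-1}.\label{eq:large}
\end{align}
Let $Y_u'$ and $Y_u''$ be obtained from $Y_u\ind_{\{|Y_u|\le1\}}$ and
$Y_u\ind_{\{|Y_u|>1\}}$, respectively, by subtracting the conditional expectation
given $\F_{|u|}$. Then $Y_u=Y_u'+Y_u''$, since $\E[Y_u\mid\F_{|u|}]=0$. The $Y_u'$ are
orthogonal in $L^2$. Indeed, let $u\ne v$ and condition on $\F_{|v|}$: if $|u|<|v|$,
then $Y_u'$ is $\F_{|v|}$-measurable, and if $|u|=|v|$, then $Y_u'$ and $Y_v'$ are
conditionally independent. Centering does not increase a second moment and at most
doubles a first absolute moment. Thus \eqref{eq:small} and \eqref{eq:large} yield
\[
\E\Big[\Big|\sum_{|u|<n}Y_u'\Big|^2\Big]\le\frac{2B}{2-\alpha}
\qquad\text{and}\qquad
\E\Big[\Big|\sum_{|u|<n}Y_u''\Big|\Big]\le\frac{2\alpha B}{\alpha-1}.
\]
On $\{\Gen^t=\Gen\}$ we have $Z_n-1=t\sum_{|u|<n}(Y_u'+Y_u'')$ by \eqref{eq:sum}.
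From \eqref{eq:barrier} and the inequalities of Chebyshev and Markov, we conclude
that
\[
\Prob(|Z_n-1|>2t)\le t^{-\alpha}+\frac{2B}{2-\alpha}+\frac{2\alpha B}{\alpha-1}
\le C't^{-\beta},
\]
where $C'$ depends neither on $n$ nor on $t\ge1$. Since $p<\beta$, the martingale
$(Z_n)_{n\ge0}$ is bounded in $L^p$. Since $p>1$, it converges almost surely and in
$L^p$ to a limit $Z$. Finally, $\E[Z\mid\F_1]=Z_1$ has mean one and is not almost
surely constant, so the same is true of $Z$.
\end{proof}

\section{Results for higher dimensions}\label{sec:higher}

The proof also covers the matrix weights considered in \cite[Section 5]{KM}. Let
$T_1,\ldots,T_N$ be random similarities of $\R^d$, that is, positive multiples of
orthogonal matrices, where $\E[N]>1$. Put $T_j=0$ for $j>N$. Define $L(u)$, $Z_n$
and $\rho$ as before, with $L(\varnothing)$ the identity matrix and $|\cdot|$ the
operator norm. Assume that $\rho(1)<\infty$, so that the series defining
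$\E[Z_1]$ converges absolutely, and let $w\in\R^d$ satisfy $\E[Z_1]w=w$.

\begin{theorem}
If $\rho(\alpha)\le1$ and $\E[|Z_1w|^\alpha]<\infty$ for some $\alpha\in(1,2)$, then
$Z_nw$ has a limit almost surely and in $L^p$ for all $p\in(0,\alpha)$. The limit has
mean $w$, and it is almost surely constant only if $Z_1w=w$ almost surely.
\end{theorem}

\begin{proof}
The norm is multiplicative on similarities, so Lemma~\ref{lem:count} and
\eqref{eq:barrier} are unchanged. With $\xi_u=\sum_jT_j(u)w-w$, we have
$Z_nw-w=\sum_{|u|<n}L(u)\xi_u$ and $|L(u)\xi_u|=|L(u)||\xi_u|$. The proof of
Theorem~\ref{thm:main} now applies with $Z_nw-w$ in place of $Z_n-1$, orthogonality
being understood for $\R^d$-valued variables.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Biggins}
J.~D. Biggins.
Uniform convergence of martingales in the branching random walk.
\emph{Ann. Probab.}, 20(1):137--151, 1992.

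\bibitem{BM}
P.~Boutaud and P.~Maillard.
A revisited proof of the Seneta--Heyde norming for branching random walks under
optimal assumptions, 2019. arXiv:1902.05330.

\bibitem{BK}
D.~Buraczewski and K.~Kolesko.
Linear stochastic equations in the critical case.
\emph{J. Difference Equ. Appl.}, 20(2):188--209, 2014.

\bibitem{Feller}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications, Vol.~II}.
Wiley, New York, second edition, 1971.

\bibitem{ILL}
A.~Iksanov, X.~Liang, and Q.~Liu.
On $L^p$-convergence of the Biggins martingale with complex parameter, 2019.
arXiv:1903.00524.

\bibitem{KM}
K.~Kolesko and M.~Meiners.
Convergence of complex martingales in the branching random walk: the boundary.
\emph{Electron. Commun. Probab.}, 22, no.~18, 1--14, 2017.
Numbering as in arXiv:1611.05220.

\bibitem{Lacoin}
H.~Lacoin.
Convergence for complex Gaussian multiplicative chaos on phase boundaries, 2023.
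arXiv:2301.05274.

\bibitem{LRV}
H.~Lacoin, R.~Rhodes, and V.~Vargas.
Complex Gaussian multiplicative chaos.
\emph{Comm. Math. Phys.}, 337(2):569--632, 2015.

\bibitem{LPP}
R.~Lyons, R.~Pemantle, and Y.~Peres.
Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes.
\emph{Ann. Probab.}, 23(3):1125--1138, 1995.

\bibitem{MRV}
T.~Madaule, R.~Rhodes, and V.~Vargas.
Continuity estimates for the complex cascade model on the phase boundary, 2015.
arXiv:1502.05655.

\bibitem{MM}
M.~Meiners and S.~Mentemeier.
Solutions to complex smoothing equations, 2015. arXiv:1507.08043.

\bibitem{SB}
A.~Skiredj and I.~Berrada.
Persistent occupation and critical marked sums on branching random walks, 2026.
arXiv:2610.33897.

\end{thebibliography}

\end{document}
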